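\documentclass[a4paper,12pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\clos}{clos}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}

\title{A short proof of the Belishev--Demchenko theorem\\
on the C*-algebra of the Maxwell system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Belishev and Demchenko attached to the Maxwell system on a Riemannian
$3$-manifold with boundary a $C$*-algebra that can be found from boundary
measurements of duration $2T$. They proved that, modulo compact operators, it
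is the algebra $C_0(\Omega^T)$ of the boundary layer of width $T$. We give a
short proof of this theorem. The key step is one inequality, obtained by
cutting off a vector potential and averaging over the position of the cut.
No elliptic theory is needed.
\end{abstract}

\section{Introduction}

Let $\Omega$ be a smooth compact connected oriented Riemannian $3$-manifold
with nonempty boundary $\Gamma$, and let $T>0$. An electromagnetic wave excited
from the boundary solves the problem
\begin{align}
  & e_t=\curl h,\quad h_t=-\curl e \quad\text{in } \Omega\times(0,T),\notag\\
  & e|_{t=0}=h|_{t=0}=0,\qquad e_\theta|_{\Gamma\times[0,T]}=f,
  \label{Maxwell}
\end{align}
where $e_\theta$ is the tangential component of $e$ and $f$ is a
\emph{boundary control}. The measurements are described by the \emph{response
operator} $R^T:f\mapsto-\nu\times h|_{\Gamma\times[0,T]}$, with $\nu$ the
inward unit normal. In the time-optimal inverse problem one is given $R^{2T}$
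and looks for the layer $\Omega^T=\{x\in\Omega:\dist(x,\Gamma)<T\}$.

The boundary control method (BC-method) was applied to the Maxwell system by
Belishev and Glasman~\cite{BG}, and in~\cite{BD11} it was shown that $R^{2T}$
determines $\Omega^T$ up to isometry. The idea of obtaining a manifold as the
spectrum of an algebra found from boundary data is due to
Belishev~\cite{B03,B09}. Belishev and Demchenko~\cite{BD12} carried it over to
electrodynamics. Their algebra $\cA$ is generated by \emph{operator eikonals},
which need not commute. Their main result, Theorem~\ref{main} below, identifies
the quotient of $\cA$ by its compact elements with $C_0(\Omega^T)$.

The proof in~\cite{BD12} has three main steps. The first shows that an eikonal
differs from a multiplication operator by a compact operator. It uses the
smoothness and the boundary values of fields orthogonal to curls, an exact
quadratic identity, estimates for the curl and the divergence of the
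difference, and the compact embedding theorem for the Maxwell operator. The
second is another compactness result, for projected multiplication operators,
based on local Helmholtz decompositions. The third shows that these projected
operators define an injective homomorphism into the Calkin algebra. The later
paper~\cite{BD14}, which recovers the whole manifold, rests on the same three
steps; see also~\cite{BDP} for an account of the algebraic approach. We know of
no other proof.

Our purpose is to simplify this argument. In the first step we do not study the
projections from which an eikonal is built. We use only that a projection gives
the best approximation, and we compare it with the curl of a cut-off vector
potential. The error is confined to a thin layer, and the integral that defines
the eikonal averages over the position of this layer. This gives
Lemma~\ref{layer}, which is the new ingredient. It is weaker than the
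corresponding estimate in~\cite{BD12}, but together with the Poincar\'e formula
for a vector potential it yields compactness. The second step turns out to be
unnecessary, and the third becomes a short computation of a norm.

The statements of Theorems~\ref{main} and~\ref{inverse} and of
Lemma~\ref{basic} belong to~\cite{BD12}. So do the use of concentrating fields
in Lemma~\ref{norm} and the geometric argument in Lemma~\ref{dense}.
Lemma~\ref{potential} is known, and its proof is included. The proof of
Theorem~\ref{main} occupies Sections~\ref{sec:basic}--\ref{sec:proof} and
relies on textbook facts only.

\section{Definitions and notation}

Functions and vector fields are complex valued, and ``smooth'' means smooth up
to the boundary. Subsets of $\Omega$ carry the relative topology, so a field
supported in an open set need not vanish on $\Gamma$. For a field, $\|\cdot\|$
is the norm of $\vec L_2(\Omega)$. For a Lipschitz function $\varphi$ and a
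smooth field $z$ we have, almost everywhere,
\begin{equation}\label{Leibniz}
  \curl(\varphi z)=\varphi\curl z+\nabla\varphi\times z .
\end{equation}
In positively oriented local coordinates, the equations $\dv u=0$ and
$\curl z=u$ take their Euclidean form if $u$ and $z$ are represented by the
components
\begin{equation}\label{components}
  (\det\{g_{mn}\})^{1/2}\,u^k \qquad\text{and}\qquad \sum_l g_{kl}z^l .
\end{equation}

We write $B(H)$ and $\cK(H)$ for the bounded and the compact operators in a
Hilbert space $H$. A bounded operator between Hilbert spaces is compact if and
only if it takes weakly null sequences to norm null sequences.

We identify $C_0(\Omega^T)$ with the algebra of continuous functions on
$\Omega$ that vanish outside $\Omega^T$, with the norm $\|f\|_\infty=\max|f|$.
A function and the operator of multiplication by it are denoted by the same
letter.

\section{$C$*-algebras}\label{sec:algebras}

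We need three standard facts (see~\cite{Murphy} for the general theory).
\begin{enumerate}
\item[(a)] Let $\pi:B(H)\to B(H)/\cK(H)$ be the canonical homomorphism, so that
$\|\pi(a)\|=\inf_{k\in\cK(H)}\|a+k\|$. If $\cA\subset B(H)$ is a
$C$*-subalgebra, then $\pi(\cA)$ is a $C$*-algebra isomorphic to
$\cA/(\cA\cap\cK(H))$.
\item[(b)] (Stone--Weierstrass.) Let $X$ be a locally compact Hausdorff space.
If a family of real functions in $C_0(X)$ separates points and has no common
zero, then the complex polynomials in these functions without constant term are
dense in $C_0(X)$.
\item[(c)] The spectrum of $C_0(X)$ is homeomorphic to $X$.
\end{enumerate}

\section{Maxwell system}

\subsection{Domains of influence and controllability}

For a nonempty set $\sigma\subset\Gamma$ and $0\le s\le T$ let
\begin{gather*}
  \tau[\sigma]:=\dist(\cdot,\sigma),\qquad
  \Omega^s_\sigma:=\{x\in\Omega:\tau[\sigma](x)<s\},\\
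  \cU^s_\sigma:=\clos_{\vec L_2(\Omega)}
  \{\curl z:\ z\in\vec C^\infty(\Omega),\ \supp z\subset\Omega^s_\sigma\},
  \qquad \cU^T:=\cU^T_\Gamma .
\end{gather*}
The subspaces $\cU^s_\sigma$ grow with $s$ and lie in $\cU^T$. We use two
orthogonal projections in $\vec L_2(\Omega)$: the projection $E^s_\sigma$ onto
$\cU^s_\sigma$, and the multiplication $X^s_\sigma$ by the indicator of
$\Omega^s_\sigma$. Fields in $\cU^s_\sigma$ vanish outside $\Omega^s_\sigma$,
so
\begin{equation}\label{EX}
  E^s_\sigma X^s_\sigma=E^s_\sigma .
\end{equation}

Let $\cF^T_0$ consist of the smooth controls that vanish near $t=0$, and let
$\cF^{T,s}_{0,\sigma}$ consist of those supported in $\sigma\times(T-s,T]$. For
the solution of~\eqref{Maxwell} put $W^Tf:=e(\cdot,T)$. The following two facts
of the BC-method come from~\cite{BG}; for manifolds see~\cite{BD11}
and~\cite[Section~4]{BD12}. We quote them without proof. They serve only for
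the application in Section~\ref{sec:inverse} and play no part in
Theorem~\ref{main}.

\begin{proposition}\label{BC}
Let $\Gamma$ be connected and $\Omega^T\ne\Omega$. Then
\begin{enumerate}
\item[\rm(i)] $\clos W^T\cF^{T,s}_{0,\sigma}=\cU^s_\sigma$ for every nonempty
open $\sigma\subset\Gamma$ and $0<s\le T$;
\item[\rm(ii)] the form $c^T[f,f']:=(W^Tf,W^Tf')_{\vec L_2(\Omega)}$ on
$\cF^T_0$ is determined by $R^{2T}$.
\end{enumerate}
\end{proposition}

\subsection{Operator eikonals}

The \emph{operator eikonal} of $\sigma$ is the bounded self-adjoint operator in
$\cU^T$ given by
\begin{equation}\label{eikonal}
  I^T[\sigma]:=\int_{[0,T]}(T-s)\,dE^s_\sigma=\int_0^T E^s_\sigma\,ds .
\end{equation}
The second equality is integration by parts. The last integral converges in the
strong sense, since $E^s_\sigma$ is monotone in $s$. Replacing $E^s_\sigma$ by
$X^s_\sigma$ gives multiplication by a function in $C_0(\Omega^T)$:
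\begin{equation}\label{scalar}
  \tilde\tau^T[\sigma]:=\max\{T-\tau[\sigma],0\}=\int_0^T X^s_\sigma\,ds .
\end{equation}
Let $\cA$ be the $C$*-subalgebra of $B(\cU^T)$ generated by the eikonals of all
nonempty open sets $\sigma\subset\Gamma$.

\begin{theorem}\label{main}
For every $T>0$ we have
\[
  \cA/(\cA\cap\cK(\cU^T))\simeq C_0(\Omega^T),
\]
by an isomorphism that takes the class of $I^T[\sigma]$ to
$\tilde\tau^T[\sigma]$. In particular, the quotient is commutative.
\end{theorem}

Fact (c) of Section~\ref{sec:algebras} then gives the following.

\begin{corollary}\label{spectrum}
The layer $\Omega^T$ is homeomorphic to the spectrum of
$\cA/(\cA\cap\cK(\cU^T))$.
\end{corollary}

\subsection{Inverse problem}\label{sec:inverse}

We recall how this solves the inverse problem, following the model construction
of~\cite{BD12}.

\begin{theorem}\label{inverse}
If $\Gamma$ is connected and $\Omega^T\ne\Omega$, then $R^{2T}$ determines
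$\Omega^T$ up to homeomorphism.
\end{theorem}

\begin{proof}
Factor $\cF^T_0$ by the null space of $c^T$ and complete it to a Hilbert space
$\cU^T_\#$. Let $\cU^s_{\sigma\#}$ be the closure of the image of
$\cF^{T,s}_{0,\sigma}$ in $\cU^T_\#$. By Proposition~\ref{BC}(ii), these spaces
are determined by $R^{2T}$. By Proposition~\ref{BC}(i), $W^T$ induces a unitary
operator from $\cU^T_\#$ onto $\cU^T$ that maps $\cU^s_{\sigma\#}$ onto
$\cU^s_\sigma$. Hence~\eqref{eikonal}, applied to the projections onto
$\cU^s_{\sigma\#}$, produces a unitarily equivalent copy of $\cA$. Unitary
equivalence preserves compactness, so Corollary~\ref{spectrum} applies to this
copy.
\end{proof}

\section{Basic lemma}\label{sec:basic}

Fix a nonempty set $\sigma\subset\Gamma$.

\begin{lemma}\label{basic}
The operator $\tilde\tau^T[\sigma]-I^T[\sigma]$ is compact from $\cU^T$ to
$\vec L_2(\Omega)$.
\end{lemma}

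By~\eqref{eikonal} and~\eqref{scalar}, this operator is the restriction to
$\cU^T$ of the bounded operator
\[
  K:=\int_0^T(X^s_\sigma-E^s_\sigma)\,ds
\]
in $\vec L_2(\Omega)$. We first show that $K$ is small on a curl whose
potential is small.

\begin{lemma}\label{layer}
For every $z\in\vec C^\infty(\Omega)$ we have
\[
  \|K\curl z\|^2\le 8T\,\|z\|\,\|\curl z\| .
\]
\end{lemma}

\begin{proof}
Write $u=\curl z$ and $\tau=\tau[\sigma]$; we may assume $u\ne0$. Fix
$\delta>0$. For $s\in(0,T]$ let $\varphi_s$ be the function that equals $1$
where $\tau\le s-\delta$, equals $0$ where $\tau\ge s-\delta/2$, and is linear
in $\tau$ in between. It is Lipschitz, $|\nabla\varphi_s|\le2/\delta$, and its
support is a compact subset of $\Omega^s_\sigma$. By mollification, $\varphi_s$
is an $H^1$-limit of smooth functions supported in $\Omega^s_\sigma$. Hence
$\curl(\varphi_sz)\in\cU^s_\sigma$.

By~\eqref{Leibniz},
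\[
  X^s_\sigma u-\curl(\varphi_sz)
  =(X^s_\sigma-\varphi_s)\,u-\nabla\varphi_s\times z .
\]
This field vanishes outside the layer $L_s:=\{s-\delta\le\tau<s\}$, and its
length is at most $|u|+2|z|/\delta$. By~\eqref{EX}, $E^s_\sigma u$ is the
element of $\cU^s_\sigma$ nearest to $X^s_\sigma u$. Therefore
\[
  \|(X^s_\sigma-E^s_\sigma)u\|^2
  \le\|X^s_\sigma u-\curl(\varphi_sz)\|^2
  \le\int_{L_s}\bigl(|u|+2|z|/\delta\bigr)^2\,dx .
\]
A point $x$ lies in $L_s$ only when $\tau(x)<s\le\tau(x)+\delta$. So the
Cauchy--Schwarz inequality and Fubini's theorem give
\[
  \|Ku\|^2\le T\int_0^T\|(X^s_\sigma-E^s_\sigma)u\|^2\,ds
  \le T\delta\,\bigl(\|u\|+2\|z\|/\delta\bigr)^2 .
\]
It remains to take $\delta=2\|z\|/\|u\|$.
\end{proof}

Next we need a potential that depends compactly on the field. Hodge theory
provides one, but the averaged Poincar\'e formula of Iwaniec and
Lutoborski~\cite{IL} is enough. Gluing such local potentials modulo compact
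operators is also a known device; compare~\cite{CM}.

\begin{lemma}\label{potential}
There are compact operators $Z$ and $Q$ in $\vec L_2(\Omega)$ such that, for
every smooth field $u$ with $\dv u=0$, the field $Zu$ is smooth and
\[
  u=\curl Zu+Qu .
\]
\end{lemma}

\begin{proof}
First let $D$ be the closed unit ball or half-ball in $\mathbb R^3$, and let
$u$ be smooth in $D$ with $\dv u=0$. For any $y\in D$, the Poincar\'e formula
says that
\[
  z_y(x):=\int_0^1 t\,u\bigl(y+t(x-y)\bigr)\times(x-y)\,dt
\]
satisfies $\curl z_y=u$. (The curl of the integrand is the $t$-derivative of
$t^2u(y+t(x-y))$.) So the average $Z_Du:=|D|^{-1}\int_D z_y\,dy$ is a smooth
potential of $u$. Replace the variable $y$ by $w=y+t(x-y)\in D$. Then
$dy=(1-t)^{-3}dw$ and $x-y=(x-w)/(1-t)$, and in particular $1-t\ge|x-w|/2$.
Thus $Z_D$ is an integral operator whose kernel is bounded by
\[
  |D|^{-1}\,|x-w|\int_{|x-w|/2}^1\lambda^{-4}\,d\lambda\le C\,|x-w|^{-2}.
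\]
This singularity is integrable in $\mathbb R^3$, so $Z_D$ is compact in
$\vec L_2(D)$.

Now take a finite smooth partition of unity $\{\zeta_j\}$ on $\Omega$
subordinate to coordinate balls and half-balls $U_j$. Applying $Z_D$ in the
components~\eqref{components}, we obtain compact operators
$Z_j:\vec L_2(\Omega)\to\vec L_2(U_j)$ with $\curl Z_ju=u$ in $U_j$.
By~\eqref{Leibniz}, the operators
\[
  Zu:=\sum_j\zeta_j\,Z_ju,\qquad Qu:=-\sum_j\nabla\zeta_j\times Z_ju
\]
have the required properties.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{basic}]
For smooth $u$ with $\dv u=0$, Lemmas~\ref{layer} and~\ref{potential} give
\[
  \|Ku\|\le\bigl(8T\,\|Zu\|\,\|u-Qu\|\bigr)^{1/2}+\|K\|\,\|Qu\| .
\]
Both sides are continuous in $u$, and smooth curls are dense in $\cU^T$, so the
inequality holds for all $u\in\cU^T$. If $u_n\to0$ weakly in $\cU^T$, then
$\|u_n\|$ is bounded, $\|Zu_n\|\to0$ and $\|Qu_n\|\to0$. Hence $\|Ku_n\|\to0$.
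\end{proof}

\section{Symbols}\label{sec:symbols}

Call $f\in C_0(\Omega^T)$ a \emph{symbol} of $a\in B(\cU^T)$ if $a-f$ is
compact from $\cU^T$ to $\vec L_2(\Omega)$. In these terms, Lemma~\ref{basic}
says that $I^T[\sigma]$ has the symbol $\tilde\tau^T[\sigma]$. Let $\pi$ be the
canonical homomorphism onto $B(\cU^T)/\cK(\cU^T)$.

\begin{lemma}\label{norm}
Let $a$ and $b$ have symbols $f$ and $g$. Then $\alpha a+\beta b$ has the
symbol $\alpha f+\beta g$ for $\alpha,\beta\in\mathbb C$, the product $ab$ has
the symbol $fg$, and
\[
  \|\pi(a)\|=\|f\|_\infty .
\]
\end{lemma}

\begin{proof}
Linearity is clear, and $ab-fg=(a-f)\,b+f\,(b-g)$ on $\cU^T$.

The operator $a$ differs from $E^T_\Gamma f|_{\cU^T}$ by the compact operator
$E^T_\Gamma(a-f)$, so $\|\pi(a)\|\le\|f\|_\infty$. Conversely, fix
$x\in\Omega^T$. Choose smooth fields $z_n$ whose supports lie in $\Omega^T$ and
shrink to $x$, with $\|\curl z_n\|=1$. The fields $u_n=\curl z_n$ belong to
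$\cU^T$ and tend weakly to zero. Hence, for every $k\in\cK(\cU^T)$,
\[
  \|a+k\|\ge\lim_{n\to\infty}\|(a+k)u_n\|=\lim_{n\to\infty}\|fu_n\|=|f(x)| .
  \qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

\begin{lemma}\label{dense}
The polynomials without constant term in the functions $\tilde\tau^T[\sigma]$,
with $\sigma\subset\Gamma$ nonempty and open, are dense in $C_0(\Omega^T)$.
\end{lemma}

\begin{proof}
These functions are real, and $\tilde\tau^T[\Gamma]>0$ in $\Omega^T$. By fact
(b) of Section~\ref{sec:algebras}, it suffices to separate two distinct points
$x,y\in\Omega^T$. Assume that $\ell:=\dist(x,\Gamma)\le\dist(y,\Gamma)$, and
choose $\gamma\in\Gamma$ with $\dist(x,\gamma)=\ell$. Then
$\dist(y,\gamma)\ge\ell$. In case of equality, $\gamma$ would be a nearest
boundary point for both $x$ and $y$. A shortest path from $\Gamma$ to a point
is a geodesic normal to $\Gamma$, so both points would equal
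$\exp_\gamma(\ell\nu)$, which is impossible. Thus $\dist(y,\gamma)>\ell$.

For a small open neighborhood $\sigma\subset\Gamma$ of $\gamma$ we now have
$\tau[\sigma](y)>\ell=\tau[\sigma](x)$. Since $\ell<T$, it follows that
$\tilde\tau^T[\sigma](y)<\tilde\tau^T[\sigma](x)$.
\end{proof}

Let $p$ be a complex polynomial without constant term in finitely many
noncommuting variables, indexed by nonempty open sets $\sigma\subset\Gamma$.
Write $p(I)$ and $p(\tilde\tau)$ for its values on the operators $I^T[\sigma]$
and on the functions $\tilde\tau^T[\sigma]$. By Lemmas~\ref{basic}
and~\ref{norm}, $p(I)$ has the symbol $p(\tilde\tau)$, and therefore
\[
  \|\pi(p(I))\|=\|p(\tilde\tau)\|_\infty .
\]
Applying this to differences of polynomials, we see that the map
\[
  \pi(p(I))\longmapsto p(\tilde\tau)
\]
is well defined and isometric. It is linear and multiplicative, and it
preserves the involution because the generators on both sides are self-adjoint.
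Its domain is dense in $\pi(\cA)$ by the definition of $\cA$, and its range is
dense in $C_0(\Omega^T)$ by Lemma~\ref{dense}. So it extends to an isomorphism
of these $C$*-algebras, and fact (a) of Section~\ref{sec:algebras} gives
\[
  \cA/(\cA\cap\cK(\cU^T))\simeq\pi(\cA)\simeq C_0(\Omega^T).
\]
Theorem~\ref{main} is proved. \qed

\end{document}
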